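\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rmp}{RM$^+$}
\newcommand{\exrmp}{ExRM$^+$}
\newcommand{\sprmp}{SPRM$^+$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\hz}{{\hat z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Last-Iterate Convergence Rates of\\ Smoothed Regret Matching without Restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extragradient Regret Matching$^+$ (\exrmp) and Smooth Predictive Regret Matching$^+$ (\sprmp) converge in the last iterate on zero-sum matrix games, but rates have been known only for restarted versions. We prove that both algorithms, unmodified, converge \emph{linearly} to a single Nash equilibrium in every matrix game, with explicit constants and with no uniqueness or nondegeneracy assumption. We also prove a polynomial last-iterate rate that is uniform over all games of a given size. Finally, we show that the $O(\|z^0-z^\star\|/(\eta\sqrt T))$ last-iterate guarantee of the extragradient method is false for both algorithms: on $n\times n$ games it can fail by a factor $\Omega(2^n/n^{3/2})$. The upper bounds come from attaching a different inner product to each solution. The lower bound embeds a dyadic model of turbulence in the learning dynamics.
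\end{abstract}

\section{Introduction}

A standard way to solve a zero-sum matrix game is to let two regret minimizers play each other and to average their strategies. One would often prefer the current strategies to converge, since these are the ones actually played. For the extragradient (EG) and optimistic gradient (OG) methods, two kinds of \emph{last-iterate} guarantee are available. On each fixed game the iterates converge linearly, at a rate set by a condition number \citep{tseng,wei}. Uniformly over games, and for step size $\eta$ at most a small constant times $1/\|A\|$, the duality gap at time $T$ is at most
\begin{equation}\label{eq:eg}
C\,\frac{\|z^0-z^\star\|}{\eta\sqrt T},
\end{equation}
where $z^0$ is the initial point, $z^\star$ is any equilibrium and $C$ is an absolute constant \citep{coz,gorbunov}.

Large games are usually solved with a different family, based on Regret Matching$^+$ (\rmp) \citep{tammelin}. Its underlying operator is not monotone, so the results above do not apply. \citet{farina} introduced two stabilized members of this family, \exrmp{} and \sprmp. \citet{cai} proved that their iterates converge, by an argument about limit points that gives no rate. They also proved \eqref{eq:eg} for the \emph{best} iterate, and linear convergence after adding restarts. They left last-iterate rates for the original algorithms as an open problem.

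To our knowledge, later work has not answered this question. \citet{meng} extend the convergence of smoothed \rmp{} variants to games satisfying a weak Minty condition, and their linear rates again use restarts. For the scale-invariant algorithms of \citet{zhang}, asymptotic convergence results are given by \citet{sullins}, \citet{nguyen} and \citet{lia}. For those algorithms, \citet{lia,lib} obtain linear rates provided that the limit is strictly complementary and the limiting step size lies below a spectral threshold.

Our \textbf{main results} hold for both \exrmp{} and \sprmp.
\begin{enumerate}
\item \textbf{Linear convergence without restarts.} In every matrix game, from every initial pair of strategies and for every step size allowed by \citet{cai}, the iterates converge linearly to a single point (Theorem~\ref{th:linear}). With $d$ actions and metric subregularity constant $c$, they are within $\eps$ of their limit after $O\big(d(\eta c)^{-2}(\sqrt d+\log(1/\eps))\big)$ iterations.

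\textbf{Technique.} The difficulty in \citet{cai} is that some solutions of the relevant variational inequality violate the Minty condition. We observe that every solution satisfies it in an inner product depending on that solution. Our potential is the squared distance to the solution set, with each solution measured in its own norm.

\item \textbf{A game-independent rate.} The constant $c$ can be arbitrarily small in a fixed dimension. Nevertheless, the last iterate has gap at most $C/(\eta T^{\alpha})$, where $C$ and $\alpha>0$ depend only on the numbers of actions (Theorem~\ref{th:uniform}). Optimistic multiplicative weights, by contrast, has no uniform last-iterate rate even on $2\times2$ games \citep{forgetful}.

\item \textbf{The extragradient bound fails exponentially.} The natural strengthening of Theorem~\ref{th:uniform} would be \eqref{eq:eg} for the last iterate. We disprove it: on $n\times n$ games it would require $C=\Omega(2^n/n^{3/2})$ (Theorem~\ref{th:lower}). This separates the last iterate of these algorithms from their own best iterate, and from the last iterate of EG and OG.
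\end{enumerate}

\section{Preliminaries on Smoothed Regret Matching$^+$}

\paragraph{Notation.} The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix, and $\one$ is the all-ones vector. We consider $\min_{x\in\Delta^{d_1}}\max_{y\in\Delta^{d_2}}x^\top Ay$ over probability simplices, with $A\neq0$ and $d=\max\{d_1,d_2\}\ge2$. The set $\Z=\Delta^{d_1}\times\Delta^{d_2}$ has diameter at most $2$. The duality gap
\[
\Gap(x,y)=\max_j(A^\top x)_j-\min_i(Ay)_i
\]
is nonnegative on $\Z$ and vanishes exactly on the set $\Z^\star$ of Nash equilibria.

Let $\Z_\ge=\{(Rx,Qy):R,Q\ge1,\ (x,y)\in\Z\}$, a product of two closed convex sets, and let $\Pi$ be the Euclidean projection onto it. For $z=(u,v)=(Rx,Qy)\in\Z_\ge$ we call $R$ and $Q$ the \emph{masses} of $z$, and we set
\[
g(z)=(x,y),\qquad F(z)=(F_1(z),F_2(z))=\big(Ay-(x^\top Ay)\one,\ -A^\top x+(x^\top Ay)\one\big).
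\]
Note that $\langle F_1(z),u\rangle=\langle F_2(z),v\rangle=0$. Put $L_F=\sqrt6\,d\|A\|$.

\paragraph{Extragradient \rmp{} and Smooth Predictive \rmp.} Both algorithms start from $m^0=w^0\in\Z$ and iterate
\begin{equation}\label{eq:alg}
z^t=\Pi\big(w^t-\eta F(m^t)\big),\qquad w^{t+1}=\Pi\big(w^t-\eta F(z^t)\big),
\end{equation}
with $m^{t+1}=w^{t+1}$ for \exrmp{} and $m^{t+1}=z^t$ for \sprmp. (For \exrmp, \citet{cai} write $z^t,z^{t+1/2}$ for our $w^t,z^t$.) We always assume that $\eta>0$ is \emph{admissible}: $\eta L_F\le1$ for \exrmp{} and $\eta L_F\le1/4$ for \sprmp. These ranges contain those of \citet{cai}. The iterates depend on $(\eta,A)$ only through $\eta A$. We write $R_t,Q_t$ for the masses of $w^t$ and define the \emph{residual} $r_t\ge0$ by
\[
r_t^2=\|z^t-w^t\|^2+\|w^{t+1}-z^t\|^2 .
\]
We use the following known error bound.

\begin{proposition}[Metric subregularity; \citealp{wei}]\label{prop:ms}
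For every $A$ there is $c>0$ such that $\Gap(p)\ge c\dist(p,\Z^\star)$ for all $p\in\Z$.
\end{proposition}
Decreasing $c$ if necessary, we assume $c\le L_F$, so that $\eta c\le1$.

\section{Linear Last-Iterate Convergence}\label{sec:linear}

We first prove a descent inequality relative to an arbitrary reference point, and then optimize over that point. Proofs omitted from this section are in Appendix~\ref{app:linear}.

\subsection{A Norm for Each Solution}

For a point $\hz=(a\hat x,b\hat y)\in\Z_\ge$ with masses $a,b$, define
\[
\langle(u,v),(u',v')\rangle_\hz=\frac{\langle u,u'\rangle}{a}+\frac{\langle v,v'\rangle}{b},
\]
and let $\|\cdot\|_\hz\le\|\cdot\|$ be the corresponding norm.

\begin{lemma}[Weighted Minty inequality]\label{lem:minty}
For all $z,\hz\in\Z_\ge$ we have $\langle F(z),z-\hz\rangle_\hz\ge-\Gap(g(\hz))$.
\end{lemma}
\begin{proof}
With $g(z)=(x,y)$, the left side is $-\langle F_1(z),\hat x\rangle-\langle F_2(z),\hat y\rangle=x^\top A\hat y-\hat x^\top Ay$.
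\end{proof}

Changing the norm could increase the Lipschitz constant of $F$. It does not when one of the two points has masses comparable to those of $\hz$.

\begin{lemma}[Weighted Lipschitz bound]\label{lem:lip}
The map $g$ is $\sqrt d$-Lipschitz on $\Z_\ge$. If the masses of $z\in\Z_\ge$ satisfy $R\ge4a/5$ and $Q\ge4b/5$, then
$\|F(z)-F(z')\|_\hz\le\frac{11}{12}L_F\|z-z'\|_\hz$ for all $z'\in\Z_\ge$.
\end{lemma}

Taking $a=b=1$ recovers the fact that $F$ is $L_F$-Lipschitz \citep{farina}. We now put the potential of \citet{wei} into the weighted norm:
\[
P_t(\hz)=\|w^t-\hz\|_\hz^2+\tfrac14\|w^t-m^t\|_\hz^2 .
\]

\begin{lemma}[Descent]\label{lem:descent}
The following hold for both algorithms.
\begin{enumerate}
\item For $z^\star\in\Z^\star$ we have $\|w^t-z^\star\|\le\|w^0-z^\star\|$ for all $t$, and $\sum_{t\ge0}r_t^2\le12\|w^0-z^\star\|^2\le48$. Moreover, $R_t,Q_t\le3\sqrt d$.
\item If $\hz\in\Z_\ge$ and $P_t(\hz)\le\frac1{25d}$, then the masses of $\hz$ are at most $4\sqrt d$, and
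\begin{equation}\label{eq:local}
P_{t+1}(\hz)\le P_t(\hz)-\frac{r_t^2}{48\sqrt d}+2\eta\Gap(g(\hz)).
\end{equation}
\end{enumerate}
\end{lemma}

As in \citet{cai}, the residual controls the gap.

\begin{lemma}\label{lem:gap}
For all $t\ge0$, $\Gap(g(w^{t+1}))\le5r_t/\eta$ and $\Gap(g(z^t))\le6r_t/\eta$.
\end{lemma}

The advantage of \eqref{eq:local} is that $\hz$ may be given the same two masses as the current iterate. For $\hat p=(\hat x,\hat y)\in\Z$, the definition of $P_{t+1}$ and the bound on the masses give
\begin{equation}\label{eq:anchor}
P_{t+1}\big((R_{t+1}\hat x,Q_{t+1}\hat y)\big)\le3\sqrt d\,\|g(w^{t+1})-\hat p\|^2+\tfrac14r_t^2 .
\end{equation}

\paragraph{Related potentials.} The minimum of $\|u-a\hat x\|^2/a$ over $a>0$ is $2(\|u\|\|\hat x\|-\langle u,\hat x\rangle)$. This Cauchy--Schwarz deficit is used by \citet{nguyen} and \citet{lia} to prove asymptotic convergence of other \rmp{} variants. A weighted Minty condition also appears, as a hypothesis on the game, in \citet{sullins}.

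\subsection{The Linear Rate}

\begin{theorem}[Linear Last-Iterate Convergence of \exrmp{} and \sprmp]\label{th:linear}
Let $\kappa=(\eta c)^{-2}$, $\gamma=1/(4000\,d\kappa)$ and $T_0=\lceil10^5d^{3/2}\kappa\rceil$. For either algorithm, $\{w^t\}$ and $\{z^t\}$ converge to a common point $w^\infty$ with $g(w^\infty)\in\Z^\star$. For all $t\ge T_0$,
\[
\|w^t-w^\infty\|\le(1+\gamma)^{-(t-T_0)/2},\qquad
\max\{\Gap(g(w^{t+1})),\Gap(g(z^t))\}\le\frac9\eta(1+\gamma)^{-(t-T_0)/2}.
\]
\end{theorem}

\begin{proof}
Let $V_t=\min\{P_t(\hz):\hz\in\Z_\ge,\ g(\hz)\in\Z^\star\}$. The minimum is attained, because $P_t$ is continuous and tends to infinity with the masses of $\hz$. Apply \eqref{eq:anchor} with $\hat p$ the equilibrium nearest to $g(w^{t+1})$. By Proposition~\ref{prop:ms} and Lemma~\ref{lem:gap},
\begin{equation}\label{eq:eb}
V_{t+1}\le75\sqrt d\,\kappa r_t^2+\tfrac14r_t^2\le76\sqrt d\,\kappa r_t^2 .
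\end{equation}
By Lemma~\ref{lem:descent}, some $t<T_0$ has $r_t^2\le48/T_0$. For this $t$ we get $V_{t+1}\le3648/(10^5d)\le1/(25d)$.

Whenever $V_t\le1/(25d)$, we may apply \eqref{eq:local} to the minimizer at time $t$. Together with \eqref{eq:eb}, this gives
\[
V_{t+1}\le V_t-\frac{r_t^2}{48\sqrt d}\le V_t-\gamma V_{t+1}.
\]
Write $\rho_t=(1+\gamma)^{-(t-T_0)}$. By induction, for all $t\ge T_0$,
\[
V_t\le\frac{\rho_t}{25d},\qquad r_t^2\le48\sqrt d\,V_t\le2\rho_t .
\]
Lemma~\ref{lem:gap} now yields the bound on the gaps.

Finally, fix $t\ge T_0$ and let $\hz$ be the minimizer at time $t$. Repeated use of \eqref{eq:local} gives $P_s(\hz)\le V_t$, and hence $\|w^s-\hz\|^2\le4\sqrt d\,V_t$, for all $s\ge t$. Therefore $\|w^s-w^t\|^2\le16\sqrt d\,V_t\le\rho_t$. So $\{w^t\}$ is Cauchy and converges at the stated rate. Since $r_t\to0$, the sequence $\{z^t\}$ has the same limit, and the limit has zero gap.
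\end{proof}

The dependence on $\eta c$ is the same as for the restarted algorithms of \citet{cai}. Compared with their bounds, we lose a factor of order $d$ in the exponent and need the initial phase of length $T_0$.

\section{A Game-Independent Last-Iterate Rate}\label{sec:uniform}

To remove the dependence on $c$, we apply \eqref{eq:local} to approximate equilibria. This calls for a scale $\eps$ at which every $5\eps$-equilibrium is close to an $\eps^3$-equilibrium. A game may violate this at several scales, but we show that the number of well-separated bad scales is bounded in terms of its size. The proof uses the classical dimension count behind algebraic dependence.

Let $D=d_1+d_2+2$, and let $N=\ell d_1d_2$, where $\ell=O(\log d)$ is the least positive integer with $2^\ell>e(\ell D+1)$. Then
\begin{equation}\label{eq:count}
\binom{ND+d_1d_2}{d_1d_2}\le\big(e(\ell D+1)\big)^{d_1d_2}<2^N .
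\end{equation}

\begin{lemma}[A Good Scale]\label{lem:scale}
There is $\delta_0=\delta_0(d_1,d_2)>0$ with the following property. For every $A\in\R^{d_1\times d_2}$ and $0<\delta\le\delta_0$ there is $k\in\{1,\dots,N\}$ such that, with $\eps=\delta^{4^k}$, every $p\in\Z$ with $\Gap(p)\le5\eps$ admits $\hat p\in\Z$ with $\|p-\hat p\|_\infty\le\delta^2$ and $\Gap(\hat p)\le\eps^3$.
\end{lemma}

\begin{proof}
For $p\in\Z$ and $\rho\ge0$, let $\varphi_p(\rho)=\min\{\Gap(p'):p'\in\Z,\ \|p'-p\|_\infty\le\rho\}$. Introduce one variable for each of the two terms of the gap. Then $\varphi_p(\rho)$ is the value of a linear program
\[
\min\{o^\top\xi:\ \xi\in\R^D,\ M\xi\ge h_p-\rho h\}.
\]
Here $o$ and $h$ depend only on $(d_1,d_2)$, and $p$ enters only through $h_p$. The matrix $M$ has full column rank, and each of its entries is a fixed constant or, up to sign, an entry of $A$.

By duality, $\varphi_p(\rho)$ is the maximum of $(h_p-\rho h)^\top\mu$ over the vertices $\mu$ of $\{\mu\ge0:M^\top\mu=o\}$. By Cramer's rule, at each vertex $h^\top\mu=U(A)/W(A)$ with $W(A)\ne0$. The pair $(U,W)$ belongs to a finite list of pairs of polynomials of degree at most $D$, and this list depends only on $(d_1,d_2)$.

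Let $\delta\le1/5$, and suppose the conclusion fails for every $k$. For each $k$ there is then a point $p$ with $\varphi_p(0)\le5\eps$ and $\varphi_p(\delta^2)>\eps^3$. Also $\varphi_p(1)=0$. Let $\mu$ be an optimal vertex at $\rho=\delta^2$ and put $s_k=h^\top\mu=U_k(A)/W_k(A)$. Evaluating $\varphi_p(\rho)\ge\varphi_p(\delta^2)-s_k(\rho-\delta^2)$ at $\rho=1$ and at $\rho=0$ gives
\[
\delta^{3\cdot4^k}\le s_k\le5\delta^{4^k-2}\le\delta^{4^k-3}<1 .
\]
Since $\sum_{j=1}^{k-1}3\cdot4^j=4^k-4$, we get $s_k\le\delta\prod_{j<k}s_j$. For $I\subseteq\{1,\dots,N\}$ let $s_I=\prod_{k\in I}s_k$. If $I\ne I'$ and the largest index on which they differ lies in $I$, it follows that $s_I\le\delta s_{I'}$.

On the other hand, the $2^N$ polynomials $\prod_{k\in I}U_k\prod_{k\notin I}W_k$ have degree at most $ND$ in $d_1d_2$ variables. By \eqref{eq:count} they satisfy a nontrivial linear relation. Fix one such relation, with coefficients $(a_I)$, for each of the finitely many $N$-tuples from the list. Let $\Gamma=\Gamma(d_1,d_2)$ bound all ratios $|a_I/a_{I'}|$ of nonzero coefficients within these relations. Evaluating at $A$ and dividing by $\prod_kW_k(A)$ gives $\sum_Ia_Is_I=0$. Isolating the largest $s_I$ with $a_I\ne0$ yields $1\le2^N\Gamma\delta$. So $\delta_0=\min\{1/5,\,2^{-N-1}/\Gamma\}$ has the required property.
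\end{proof}

\begin{theorem}[Uniform Last-Iterate Rate]\label{th:uniform}
Let $\alpha=1/(2\cdot4^N)=d^{-O(d_1d_2)}$. There is $C=C(d_1,d_2)$ such that, for either algorithm, every $d_1\times d_2$ game, every admissible $\eta$, every $w^0\in\Z$ and every $T\ge1$,
\[
\max\{\Gap(g(w^{T+1})),\Gap(g(z^T))\}\le\frac{C}{\eta T^\alpha}.
\]
\end{theorem}

\begin{proof}
Replacing $A$ by $\eta A$, we may assume $\eta=1$. By Lemma~\ref{lem:gap} it suffices to bound $r_T$. Let $\delta=(49/T)^\alpha$ and $\delta_1=\min\{\delta_0,1/(30d)\}$. If $\delta>\delta_1$, then $r_T\le7\le7\delta/\delta_1$. So assume $\delta\le\delta_1$. We claim that $r_T<\delta$.

Suppose not, and take $\eps=\delta^{4^k}\le\delta^4$ from Lemma~\ref{lem:scale}. Since $T\eps^2\ge49>\sum_tr_t^2$, some $s<T$ has $r_s\le\eps$. Take the largest such $s$, so that $r_t>\eps$ for $s<t\le T$. By Lemma~\ref{lem:gap}, the point $p=g(w^{s+1})$ has gap at most $5\eps$. Lemma~\ref{lem:scale} and \eqref{eq:anchor} then provide $\hz\in\Z_\ge$ with
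\[
\Gap(g(\hz))\le\eps^3,\qquad P_{s+1}(\hz)\le6d^{3/2}\delta^4+\tfrac14\eps^2\le7d^{3/2}\delta^4\le\frac1{25d}.
\]
For $s<t\le T$ we have $2\eps^3\le r_t^2/(96\sqrt d)$. By induction, \eqref{eq:local} applies at each of these times and gives $P_{t+1}(\hz)\le P_t(\hz)-r_t^2/(96\sqrt d)$. Hence
\[
\delta^2\le r_T^2\le96\sqrt d\,P_{s+1}(\hz)\le672\,d^2\delta^4<\delta^2,
\]
a contradiction.
\end{proof}

\section{Failure of the Extragradient Bound}\label{sec:lower}

Near a fully mixed equilibrium, each nonzero singular value $\omega$ of the games below produces an oscillation of frequency about $\eta\omega$. This oscillation decays over about $(\eta\omega)^{-2}$ iterations, and its effect on the gap scales with $\omega$ times its amplitude. For EG, such oscillations do not interact. In regret matching, the normalization couples frequency $\omega$ to frequency $2\omega$. We use this coupling to store energy in slow oscillations for a long time, and then to move it abruptly to an exponentially faster one. Both lemmas of this section are proved in Appendix~\ref{app:lower}.

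\subsection{A Delayed Cascade}

Fix $K\ge4$ and $\Lambda>0$. With $X_{K+1}\equiv0$, consider the system
\begin{equation}\label{eq:ode}
\begin{aligned}
X_0'&=-\tfrac12X_0-\Lambda X_0X_1,\\
X_1'&=-2X_1+\Lambda(X_0^2-X_1X_2),\qquad Y'=-2Y+\Lambda YX_2,\\
X_2'&=-8X_2+\Lambda(X_1^2-Y^2-X_2X_3),\\
X_k'&=-\tfrac124^kX_k+\Lambda(X_{k-1}^2-X_kX_{k+1})\qquad(3\le k\le K),
\end{aligned}
\end{equation}
started from $X_0=\nu\in(0,1)$, $X_1=-1$, $Y=1$ and $X_2=\dots=X_K=0$. Without $Y$, this is a dyadic model of the kind studied by \citet{katz}, and we use the monotone energy flux familiar from that model. The variable $Y$ blocks the cascade by cancelling $X_1^2$, until the exponentially growing seed $X_0$ breaks the balance. The idea of using a tiny seed to obtain a delayed but abrupt transfer is taken from \citet{tao}.

\begin{lemma}[Delayed Cascade]\label{lem:cascade}
There are absolute constants $c_0,\tau_0>0$ such that for every $K\ge4$ there exist $\Lambda>0$, $\nu\in(0,1)$ and $\tau_\star\in[\tau_0,2]$ with $X_K(\tau_\star)\ge c_0$.
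\end{lemma}

\subsection{Embedding the Cascade in a Game}

Let $n=K+3$, and fix $\Lambda,\nu,\tau_\star$ from Lemma~\ref{lem:cascade}. Index $n-1$ modes by $J=\{0,1,\dots,K,*\}$, with frequencies and couplings
\[
\omega_k=2^k\ \ (0\le k\le K),\qquad\omega_*=2,\qquad
\beta_k=4\Lambda/\omega_{k-1}\ \ (1\le k\le K),\qquad\beta_0=\beta_*=0 .
\]
Let $\eta$ be small, and put $\eps=\eta^{1/3}$ and $E=(n-\eps^2\sum_j\beta_j^2)^{1/2}$. Choose orthonormal bases $\{\bp\}\cup\{\bp_j\}_{j\in J}$ and $\{\bq\}\cup\{\bq_j\}_{j\in J}$ of $\R^n$ in which
\[
\one=E\bp+\eps\sum_j\beta_j\bp_j=\sqrt n\,\bq .
\]
Define
\[
A=\sum_{j\in J}\omega_j\bp_j\bq_j^\top,\qquad x^\star=\bp/E,\qquad y^\star=\one/n,\qquad z^\star=(x^\star,y^\star).
\]
Since $\|A\|=2^K$, every small $\eta$ is admissible. The entries of $x^\star$ sum to $1$ and tend to $1/n$ as $\eta\to0$, so we may assume that they are at least $1/(2n)$. As $A^\top x^\star=0$ and $Ay^\star=0$, the point $z^\star$ is a fully mixed equilibrium of value $0$. Every equilibrium $(x,y)$ must then satisfy $A^\top x=0$ and $Ay=0$. Since $A$ has rank $n-1$, the equilibrium is unique.

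We describe $w=(u,v)$ by real numbers $S,Q$ and complex numbers $\zeta_j=\zeta_j(w)$:
\begin{equation}\label{eq:coords}
u=Sx^\star+\eps^2\sum_j(\re\zeta_j)\bp_j,\qquad v=Qy^\star+\eps^2\sum_j(\im\zeta_j)\bq_j .
\end{equation}
The masses of $w$ are $R=S+\eta\sum_j\beta_j\re\zeta_j$ and $Q$. Let $w^0$ be given by $S=Q=1$, $\zeta_k=iX_k(0)$ for $0\le k\le K$, and $\zeta_*=Y(0)$. Both masses equal $1$, so $w^0\in\Z$ for small $\eta$. Also $0<\|w^0-z^\star\|\le2\eps^2$.

\begin{lemma}[Averaging]\label{lem:avg}
Let $T=\lfloor\tau_\star/\eta^2\rfloor$. For either algorithm, $|\zeta_K(w^T)|$ and $|\zeta_K(z^T)|$ tend to $X_K(\tau_\star)$ as $\eta\to0$.
\end{lemma}

\begin{theorem}[Exponential Lower Bound]\label{th:lower}
There is an absolute constant $c_1>0$ with the following property. For every $n\ge7$ there are an $n\times n$ game with a unique Nash equilibrium $z^\star$, an admissible $\eta$, a point $w^0\in\Z\setminus\{z^\star\}$ and a time $T\ge1$ such that both algorithms satisfy
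\[
\min\{\Gap(g(w^T)),\Gap(g(z^T))\}\ge c_1\,\frac{2^n}{n^{3/2}}\cdot\frac{\|w^0-z^\star\|}{\eta\sqrt T}.
\]
\end{theorem}

\begin{proof}
Use the construction above, and let $(Rx,Qy)$ be either $w^T$ or $z^T$. For small $\eta$ we have $R,Q\le2$ by Lemma~\ref{lem:descent}, $|\zeta_K|\ge c_0/2$ by Lemma~\ref{lem:avg}, and $\eta^2T\ge\tau_0/2$.

If $\psi\in\R^n$ is orthogonal to a probability vector whose entries are at least $1/(2n)$, then $\max_i\psi_i\ge\|\psi\|_\infty/(2n)\ge\|\psi\|/(2n^{3/2})$. Apply this to $A^\top x\perp y^\star$ and to $-Ay\perp x^\star$. Keeping only the components along $\bq_K$ and $\bp_K$, we obtain
\[
\Gap(x,y)\ge\frac{\|A^\top x\|+\|Ay\|}{2n^{3/2}}
\ge\frac{2^K\eps^2}{2n^{3/2}}\Big(\frac{|\re\zeta_K|}{R}+\frac{|\im\zeta_K|}{Q}\Big)
\ge\frac{c_0\,2^{n-3}\eps^2}{8n^{3/2}} .
\]
Since $\|w^0-z^\star\|/(\eta\sqrt T)\le2\eps^2\sqrt{2/\tau_0}$, the theorem follows.
\end{proof}

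\paragraph{The step size need not be small.} Append to $A$ a constant row $G\one^\top$ with $G\ge3\|A\|$, and give it initial probability $0$. In the original game, each projection adds $\lambda\one$ to the first block, where $0\le\lambda\le\eta\|F_1\|_\infty\le2\eta\|A\|$ (see Appendix~\ref{app:lower}). Before projection, the new coordinate equals $-\eta(G-x^\top Ay)\le-\lambda$, so it stays at $0$. The other coordinates, the gaps and the equilibrium are unchanged. For small $\eta$ we can choose $G$ so that $\eta L_F$ takes any prescribed admissible value. Hence the lower bound holds at each such value, on $(n+1)\times n$ games.

\section{Conclusions}

Restarts are not needed for the linear convergence of \exrmp{} and \sprmp. Both algorithms also have a polynomial last-iterate rate that is independent of the conditioning of the game, but neither satisfies the extragradient guarantee \eqref{eq:eg} with a constant polynomial in the dimension.

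We have not determined the best game-independent rate. The exponent in Theorem~\ref{th:uniform} is very small, and Theorem~\ref{th:lower} does not exclude a rate of $C(d)/(\eta\sqrt T)$. Our lower bound also starts very close to the equilibrium, so it concerns bounds that scale with the initial distance, as \eqref{eq:eg} and the best-iterate bounds of \citet{cai} do. Whether the exponential loss persists when that distance is replaced by a constant remains open.

\appendix

\section{Proofs for Section~\ref{sec:linear}}\label{app:linear}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
We first check that $\|I-\one x^\top\|\le\sqrt d$ for $x\in\Delta^k$ and $k\le d$. This matrix annihilates $\one$, and for $\psi\perp\one$,
\[
\|\psi-(x^\top\psi)\one\|^2=\|\psi\|^2+k\langle x-\one/k,\psi\rangle^2\le k\|x\|^2\|\psi\|^2\le d\|\psi\|^2 .
\]
Write $z=(u,v)=(Rx,Qy)$, $z'=(u',v')$ and $g(z')=(x',y')$. From $R(x-x')=(I-x'\one^\top)(u-u')$ we get $\|x-x'\|\le\sqrt d\,\|u-u'\|/R$, and similarly for $y$. Thus $g$ is $\sqrt d$-Lipschitz. Under the hypothesis on the masses, $R^2\ge R\ge4a/5$ and $Q^2\ge4b/5$, so
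\[
\|g(z)-g(z')\|^2\le\tfrac54d\,\|z-z'\|_\hz^2 .
\]
Next,
\[
F_1(z)-F_1(z')=(I-\one x^\top)A(y-y')-\big((x-x')^\top Ay'\big)\one
\]
has norm at most $\sqrt d\|A\|(\|x-x'\|+\|y-y'\|)$. The same bound holds for $F_2$. Therefore
\[
\|F(z)-F(z')\|_\hz^2\le4d\|A\|^2\|g(z)-g(z')\|^2\le\tfrac56L_F^2\|z-z'\|_\hz^2 ,
\]
and $\sqrt{5/6}<11/12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Suppose first that the masses of $\hz$ satisfy
\begin{equation}\label{eq:mass}
R_t\ge4a/5,\qquad Q_t\ge4b/5 .
\end{equation}
Put $e=\|w^t-m^t\|_\hz$, $f=\|z^t-w^t\|_\hz$ and $h=\|w^{t+1}-z^t\|_\hz$. Since $\Z_\ge$ is a product, $\Pi$ is also the projection for $\langle\cdot,\cdot\rangle_\hz$. The optimality conditions of the two projections in \eqref{eq:alg} give
\begin{align*}
2\eta\langle F(z^t),w^{t+1}-\hz\rangle_\hz&\le\|w^t-\hz\|_\hz^2-\|w^{t+1}-\hz\|_\hz^2-\|w^{t+1}-w^t\|_\hz^2,\\
2\eta\langle F(m^t),z^t-w^{t+1}\rangle_\hz&\le\|w^{t+1}-w^t\|_\hz^2-f^2-h^2 .
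\end{align*}
Let $\theta=\frac{11}{12}\eta L_F$. Two applications of Lemma~\ref{lem:lip}, both with $z=w^t$, give $\eta\|F(z^t)-F(m^t)\|_\hz\le\theta(e+f)$. Adding the two displayed inequalities and using Lemma~\ref{lem:minty}, we find
\[
\|w^{t+1}-\hz\|_\hz^2\le\|w^t-\hz\|_\hz^2-f^2-h^2+2\theta(e+f)h+2\eta\Gap(g(\hz)).
\]
For \exrmp, the second term of the potential is always zero, and $2\theta fh\le\frac{11}{12}(f^2+h^2)$. For \sprmp, the second term of $P_{t+1}$ is $h^2/4$, and $2\theta(e+f)h\le\frac14(e^2+f^2+2h^2)$. In both cases,
\begin{equation}\label{eq:step}
P_{t+1}(\hz)\le P_t(\hz)-\tfrac1{12}(f^2+h^2)+2\eta\Gap(g(\hz)).
\end{equation}

For part 1, take $\hz=z^\star$. Then $a=b=1$, so \eqref{eq:mass} always holds. Sum \eqref{eq:step}, starting from $P_0(z^\star)=\|w^0-z^\star\|^2\le4$. Each block of $w^t$ then has norm at most $3$, and hence mass at most $3\sqrt d$.

For part 2, let $u^t$ be the first block of $w^t$. Then
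\[
|R_t-a|\le\sqrt d\,\|u^t-a\hat x\|\le\sqrt{d\,a\,P_t(\hz)}\le a/5,
\]
and likewise $|Q_t-b|\le b/5$. So \eqref{eq:mass} holds and $a,b\le4\sqrt d$. Hence $f^2+h^2\ge r_t^2/(4\sqrt d)$, and \eqref{eq:step} gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Write $w^{t+1}=(Rx,Qy)$ and $p=(x,y)$. The vector $\psi=(w^t-w^{t+1})/\eta-F(z^t)$ lies in the normal cone of $\Z_\ge$ at $w^{t+1}$. For $p'=(x',y')\in\Z$, testing it against $(Rx',Qy)$ and $(Rx,Qy')$ shows that $\langle\psi,p-p'\rangle\ge0$. Since $F$ is $L_F$-Lipschitz and $\eta L_F\le1$,
\[
\Gap(p)=\max_{p'\in\Z}\langle F(w^{t+1}),p-p'\rangle\le2\|F(w^{t+1})+\psi\|
\le\frac2\eta\big(\|z^t-w^t\|+2\|w^{t+1}-z^t\|\big)\le\frac{5r_t}\eta .
\]
The function $\Gap\circ g$ is Lipschitz with constant $\sqrt{2d}\,\|A\|\le1/\eta$, which gives the bound for $z^t$.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

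\begin{proof}[Proof of Lemma~\ref{lem:cascade}]
The quadratic terms of \eqref{eq:ode} conserve the energy $Y^2+\sum_kX_k^2$. So the energy stays at most $3$, and all coordinates lie in $[-2,2]$. The form of the equations also shows that $X_0$ and $Y$ stay positive and that $X_3,\dots,X_K$ stay nonnegative.

\emph{Step 1: the delay.} Let $\mu=e^{-4}/4$, $\Lambda\ge1/\mu$ and $\nu=(\mu/2)e^{-\Lambda\mu/2}$. The function $W(\tau)=e^{4\tau}X_1Y$ satisfies $W(0)=-1$ and $W'=\Lambda e^{4\tau}X_0^2Y$. Let $[0,\tau_1]$ be the largest initial subinterval of $[0,1]$ on which $X_0\le\mu/2$ and $W\le-1/2$. On this interval $X_1\le-\mu$, and so
\[
\Lambda\mu/2\le(\log X_0)'\le2\Lambda .
\]
In particular $\Lambda X_0^2\le(X_0^2)'/\mu$. Integrating $W'$ gives $W\le-1+2e^4\cdot\mu/4=-7/8$ on $[0,\tau_1]$, so the constraint on $W$ is never tight. It follows that $X_0(\tau_1)=\mu/2$; in the case $\tau_1=1$, use the lower bound on $(\log X_0)'$. The upper bound gives $\Lambda\mu/2\le2\Lambda\tau_1$. Thus
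\begin{equation}\label{eq:state}
\tau_0:=\mu/4\le\tau_1\le1,\qquad X_0(\tau_1)=\mu/2,\qquad X_1(\tau_1)\le-\mu .
\end{equation}

\emph{Step 2: the undamped cascade.} Consider \eqref{eq:ode} with $\Lambda=1$ and with the linear terms removed. Start it from any state with energy at most $3$, $X_0=\mu/2$, $X_1\le-\mu$ and $X_3,\dots,X_K\ge0$. We show that $X_K$ converges to a limit of at least $2c_0$, for an absolute constant $c_0>0$.

Every coordinate is $12$-Lipschitz. So there is an absolute $h>0$ such that $X_1X_0^2\le-\mu^3/8$ on $[0,2h]$. Let $M_2$ and $M_3$ be the maxima of $|X_2|$ and $X_3$ on $[0,2h]$. The equation for $X_3$ gives $\int_0^{2h}X_2^2\le(1+4h)M_3$. As $X_2$ is $12$-Lipschitz, $M_2$ tends to $0$ with $M_3$, uniformly in $K$ and in the initial state. Moreover,
\[
X_2''=2X_1X_0^2-X_2(2X_1^2+2Y^2+X_3')-X_2'X_3 .
\]
If $M_3$ is below a small absolute constant, then $X_2''\le-\mu^3/8$ on $[0,2h]$, and so
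\[
4M_2\ge|X_2(0)-2X_2(h)+X_2(2h)|\ge\mu^3h^2/8 .
\]
This is impossible for small $M_3$. Hence $M_3\ge2c_0$ for an absolute $c_0>0$. The sum $\sum_{k\ge3}X_k^2$ has derivative $2X_2^2X_3\ge0$, so it converges to a limit of at least $4c_0^2$.

Since $X_K'=X_{K-1}^2$ and $X_K$ is bounded, the Lipschitz function $X_{K-1}^2$ is integrable and therefore tends to $0$. Suppose $X_k\to0$ for some $4\le k\le K-1$. Then $X_k'\to0$, because $X_k''$ is bounded, and so $X_{k-1}^2=X_k'+X_kX_{k+1}\to0$. Thus $X_3,\dots,X_{K-1}$ all tend to $0$, and $\lim X_K\ge2c_0$.

\emph{Step 3: conclusion.} Let $\Lambda\to\infty$ along a sequence for which the state at time $\tau_1$ converges. By \eqref{eq:state}, Step 2 applies to the limit state, so its undamped trajectory has $X_K(s_1)>c_0$ at some finite time $s_1$. In the time variable $s=\Lambda(\tau-\tau_1)$, the vector field of \eqref{eq:ode} differs from the undamped one by $O(4^K/\Lambda)$. By continuous dependence, for large $\Lambda$ in the sequence, the time $\tau_\star=\tau_1+s_1/\Lambda$ lies in $[\tau_0,2]$ and satisfies $X_K(\tau_\star)\ge c_0$.
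\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Recall that $\eta=\eps^3$. We consider times $t\le2\eta^{-2}$. Constants in $O(\cdot)$ may depend on $n$ and $\Lambda$, but not on $\eta$ or $t$.

\emph{Step 1: the projections.} By Lemma~\ref{lem:descent}, the points $w^t,z^t,m^t$ are within $O(\eps^2)$ of $z^\star$. Since $F(z^\star)=0$, we have $F=O(\eps^2)$ at these points. Consequently $z^t$, $w^{t+1}$ and $m^t$ are all within $O(\eps^5)$ of $w^t$.

The entries of $z^\star$ are at least $1/(2n)$, so only the constraints $R\ge1$ and $Q\ge1$ can bind. Each projection therefore adds a vector $(\lambda\one,\lambda'\one)$ with $0\le\lambda,\lambda'=O(\eps^5)$, and a multiplier is positive only if the corresponding mass becomes $1$. This changes $\zeta_j$ by $\lambda\beta_j/\eps$. Let $\lambda_t,\lambda_t'$ be the multipliers of the projection defining $w^{t+1}$.

\emph{Step 2: the masses.} Write $w^t=(u^t,v^t)$, with coordinates $S_t,Q_t,\zeta^t$ as in \eqref{eq:coords}. We have $u^{t+1}-\lambda_t\one=u^t-\eta F_1(z^t)$. Take squared norms, and use $\lambda_tR_{t+1}=\lambda_t$ and the orthogonality of $F_1(z^t)$ to the first block of $z^t$. This gives
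\[
\|u^{t+1}\|^2=\|u^t\|^2+2\lambda_t+O(\eps^{10}).
\]
The same holds for $v^t$ with $\lambda_t'$. By \eqref{eq:coords}, $\|u^t\|^2=S_t^2/E^2+O(\eps^4)$ and $\|v^t\|^2=Q_t^2/n+O(\eps^4)$. Summing over at most $2\eps^{-6}$ steps, we get
\[
S_t^2=1+2E^2\sum_{s<t}\lambda_s+O(\eps^4),\qquad Q_t^2=1+2n\sum_{s<t}\lambda_s'+O(\eps^4).
\]
If $\lambda_{t-1}>0$, then $R_t=1$, so $S_t=1+O(\eta)$ and $\sum_{s<t}\lambda_s=O(\eta)$. The sum changes only at such times, so this bound holds for all $t$. In the same way, $\sum_{s<t}\lambda_s'=O(\eps^4)$. Therefore
\begin{equation}\label{eq:SQ}
S_t=1+\eta\sigma_t+O(\eta\eps),\qquad Q_t=1+O(\eta\eps),
\end{equation}
where $\sigma_t=E^2\eta^{-1}\sum_{s<t}\lambda_s$ is nondecreasing and $O(1)$. By Step 1, \eqref{eq:SQ} also holds for the coordinates of $z^t$ and $m^t$, with the same $\sigma_t$.

\emph{Step 3: one iteration.} At a point $w$ with coordinates \eqref{eq:coords}, the payoff is $x^\top Ay=\eps^4(RQ)^{-1}\sum_k\omega_k\re\zeta_k\im\zeta_k$. Hence the $\zeta_j$-component of $-F(w)$ is exactly
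\[
\omega_j\Big(-\frac{\im\zeta_j}{Q}+i\,\frac{\re\zeta_j}{R}\Big)+\frac{\eta\beta_j}{RQ}\sum_{k\in J}\omega_k\re\zeta_k\im\zeta_k .
\]
At $m^t$ and at $z^t$, by \eqref{eq:SQ}, this equals $i\omega_j\zeta_j+\eta B_j(\zeta,\sigma_t)+O(\eta\eps)$, where
\[
B_j(\zeta,\sigma)=-i\omega_j\Big(\sigma+\sum_{k\in J}\beta_k\re\zeta_k\Big)\re\zeta_j+\beta_j\sum_{k\in J}\omega_k\re\zeta_k\im\zeta_k .
\]
By Step 1, $\zeta(m^t)=\zeta^t+O(\eta)$, and a single projection changes $\zeta$ by $O(\eta\eps)$. So $\zeta_j(z^t)=(1+i\eta\omega_j)\zeta_j^t+O(\eta\eps)$. Substituting this into the second update gives, for both algorithms,
\begin{equation}\label{eq:rec}
\zeta_j^{t+1}=(1+i\eta\omega_j-\eta^2\omega_j^2)\zeta_j^t+\eta^2B_j(\zeta^t,\sigma_t)+O(\eta^2\eps+\lambda_t/\eps).
\end{equation}
By Step 2, the error terms sum to $O(\eps)$ over the whole time range.

\emph{Step 4: a rotating frame.} Define $\theta_0=0$, $\theta_{t+1}=\theta_t+\eta-\eta^2\sigma_t/2$ and $\xi_j^t=e^{-i\omega_j\theta_t}\zeta_j^t$. Then \eqref{eq:rec} becomes
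\[
\xi^{t+1}=\xi^t+\eta^2G(\theta_t,\xi^t,\sigma_t)+O(\eta^2\eps+\lambda_t/\eps),
\]
where
\[
G_j(\theta,\xi,\sigma)=\tfrac12(-\omega_j^2+i\omega_j\sigma)\xi_j+e^{-i\omega_j\theta}B_j\big((e^{i\omega_k\theta}\xi_k)_{k\in J},\sigma\big).
\]
This function is $2\pi$-periodic in $\theta$. To compute its mean, expand $\re\zeta=(\zeta+\bar\zeta)/2$ and $\re\zeta\im\zeta=(\zeta^2-\bar\zeta^2)/(4i)$. The terms containing $\sigma$ cancel, and the mean is
\[
\mathcal G_j(\xi)=-\frac{\omega_j^2}2\xi_j-\frac i4\Big(\omega_j\bar\xi_j\sum_{k:\,\omega_k=2\omega_j}\beta_k\xi_k+\beta_j\sum_{k:\,2\omega_k=\omega_j}\omega_k\xi_k^2\Big).
\]
Since $\omega_{k-1}\beta_k=4\Lambda$ and $\beta_0=\beta_*=0$, substituting $\xi_k=iX_k$ and $\xi_*=Y$ turns $\xi'=\mathcal G(\xi)$ into exactly \eqref{eq:ode}. Let $\xi(\tau)$ be the solution obtained in this way. It satisfies $\xi(0)=\xi^0$.

\emph{Step 5: averaging.} We use the usual near-identity change of variables \citep{sanders}. The function
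\[
H(\theta,\xi,\sigma)=\int_0^\theta\big(G(\phi,\xi,\sigma)-\mathcal G(\xi)\big)\,d\phi
\]
is smooth, and periodic in $\theta$. Put $\tilde\xi^t=\xi^t-\eta H(\theta_t,\xi^t,\sigma_t)=\xi^t+O(\eta)$. Since $\xi^t$ and $\sigma_t$ are bounded and $\theta_{t+1}-\theta_t=\eta+O(\eta^2)$, Taylor expansion gives
\[
\tilde\xi^{t+1}=\tilde\xi^t+\eta^2\mathcal G(\tilde\xi^t)+O\big(\eta^2\eps+\lambda_t/\eps+\eta(\sigma_{t+1}-\sigma_t)\big).
\]
The errors again sum to $O(\eps)$, because $\sigma_t$ is monotone and bounded. The sequence $\xi(\eta^2t)$ satisfies the same recursion with error $O(\eta^4)$ per step, and $\mathcal G$ is Lipschitz on bounded sets. The discrete Gr\"onwall inequality therefore gives $\xi^t=\xi(\eta^2t)+O(\eps)$ for $t\le2\eta^{-2}$.

Finally, $|\zeta_K(w^T)|=|\xi_K^T|$, $\zeta_K(z^T)=\zeta_K(w^T)+O(\eta)$ and $\eta^2T\to\tau_\star$. This proves the lemma.
\end{proof}

\end{document}
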